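# Finiteness of positive integral friezes up to cluster automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connected quivers with at least three vertices whose positive integral friezes form finitely many orbits under the cluster modular group. They are the mutation-finite quivers other than those of once-punctured closed surfaces and of type $X_7$. In these two exceptions, finiteness holds up to scaling. We also classify the friezes on closed punctured surfaces, and show that every affine Cartan matrix of size at least three has finitely many frieze patterns up to translation.

## 1. Introduction

Let $Q$ be a finite connected quiver without loops or 2-cycles, and let $\mathcal A(Q)$ be its coefficient-free cluster algebra over $\mathbb Z$. A *frieze* is a ring homomorphism $f:\mathcal A(Q)\to\mathbb Z$ that is positive on all cluster variables. Setting one cluster equal to $1$ gives a *unitary* frieze, so outside finite type there are infinitely many friezes.

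Every isomorphism between the quivers of two seeds extends to an automorphism of $\mathcal A(Q)$. These automorphisms form the *cluster modular group* $\Gamma$.

**Problem.** For which $Q$ do the friezes form finitely many $\Gamma$-orbits?

### Previous results

- **Finite type.** Conway and Coxeter [CC] proved that all friezes of type $A$ are unitary, and Fontaine and Plamondon [FP] classified type $D$. Gunawan and Muller [GM] proved finiteness in all finite types. Zhang [Zh] completed the enumeration and showed that Cartan matrices of infinite type have infinitely many frieze patterns.
- **Infinite type.** Gunawan and Schiffler [GS] treated the annulus, and [CFGT] the pair of pants. The strongest result is that of Felikson and Tumarkin [FeT]. They classified the friezes on all surfaces with non-empty boundary and deduced that there are finitely many orbits. They also showed that their classification fails for closed surfaces.

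To my knowledge, the problem remained open for closed surfaces in general and for the eight exceptional infinite types
$$\tilde E_6,\ \tilde E_7,\ \tilde E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7 .$$
These include the cluster types of the Grassmannians $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$.

### New results

**Theorem A.** *Let $Q$ have at least three vertices. Its friezes form finitely many $\Gamma$-orbits if and only if $Q$ is mutation-finite and is neither the quiver of a once-punctured closed surface nor mutation equivalent to $X_7$.*

*In the two exceptional cases all cluster variables have positive degree for a grading of $\mathcal A(Q)$. There are then finitely many friezes $f_1,\dots,f_r$ such that every frieze is $\Gamma$-equivalent to $x\mapsto k^{\deg x}f_i(x)$ for some $i$ and some integer $k\ge1$.*

For an ideal triangulation $T$ of a closed punctured surface, let $\mathrm{val}_T(P)$ be the number of edge ends at the puncture $P$. Let $\lambda_T(\gamma)$ be the $\lambda$-length of the arc $\gamma$, with tags forgotten, when all edges of $T$ have $\lambda$-length $1$. As usual, spheres have at least four punctures.

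**Theorem B.** *On a closed surface with at least two punctures, the friezes are exactly the following. Choose an ideal triangulation $T$ and positive integers $d$, $m_P^+$, $m_P^-$ with*
$$d\,m_P^+m_P^-=\mathrm{val}_T(P)\quad\text{for every puncture }P.$$
*For a tagged arc $\gamma$ with ends $P,P'$ and tags $\epsilon,\epsilon'$ ($+$ for plain, $-$ for notched), put*
$$f(\gamma)=d\,m_P^{\epsilon}\,m_{P'}^{\epsilon'}\,\lambda_T(\gamma).$$
*On a once-punctured closed surface, the friezes are exactly the functions $d\lambda_T$ with $d$ a positive integer.*

For a symmetrizable generalized Cartan matrix $(c_{ki})$, a *frieze pattern* is an array of positive integers $F(i,j)$, $j\in\mathbb Z$, satisfying
$$F(i,j)F(i,j+1)=1+\prod_{k<i}F(k,j+1)^{-c_{ki}}\prod_{k>i}F(k,j)^{-c_{ki}}.$$

**Corollary C.** *An indecomposable symmetrizable generalized Cartan matrix of size at least three has finitely many frieze patterns up to translation in $j$ if and only if it is of finite or affine type.*

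We make no claim about wild rank two. In the exceptional types we prove finiteness but do not list the orbits.

### Method

Baur, Faber, Gratz, Serhiyenko and Todorov [BFGST] control the effect of mutation on a type $A$ frieze by viewing its entries as submodule counts, which they read off from positions in the cluster category. We take a similar view of an unknown, possibly non-unitary frieze. Its entries are weighted submodule counts with respect to every cluster, and we bound their growth by the position of the object, measured by rank and degree (§3). Inequality (5) is the easy half of Fei's description of tropical $F$-polynomials [Fei].

The identities in §4 were suggested by the genus-two interpretation of $X_7$ in [CS]. The use of the Farey tessellation in §5 follows [FeT].

## 2. Heights and two recurrences

The *height* $h(f)$ of a frieze is the minimum, over all clusters, of the largest value of $f$ on the cluster. It is $\Gamma$-invariant.

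**Lemma 2.1.** *If $Q$ is mutation-finite, there are finitely many orbits of friezes if and only if $h$ is bounded. If $Q$ is mutation-infinite, there are infinitely many orbits.*

*Proof.* The quiver of one seed, labelled by the values of $f$, determines the orbit of $f$. This gives the first claim.

A unitary frieze takes the value $1$ only on its defining cluster [GM], and a cluster determines its seed [GSV]. So non-isomorphic quivers in the mutation class give inequivalent unitary friezes. ∎

**Lemma 2.2.** *Let $(x_n)_{n\in\mathbb Z}$ be positive integers with $x_{n-1}x_{n+1}=x_n^2+m$, where $m>0$. Then the "trace"*
$$t=\frac{x_{n-1}+x_{n+1}}{x_n}=\frac{x_n^2+x_{n+1}^2+m}{x_nx_{n+1}}$$
*is independent of $n$ and is an integer $\ge3$. If $x_0$ is a smallest term, then*
$$(t-2)x_0^2\le m,\qquad \min(x_{-1},x_1)^2\le 2m.$$

*Proof.* The recurrence shows that the last fraction equals both $(x_{n-1}+x_{n+1})/x_n$ and $(x_n+x_{n+2})/x_{n+1}$. Multiplication by $t$ preserves the subgroup of $\mathbb Z$ generated by the $x_n$, so $t\in\mathbb Z$. Also $t>2$, because $x_{n-1}x_{n+1}>x_n^2$. Finally,
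$$0\le(x_1-x_0)(x_{-1}-x_0)=m-(t-2)x_0^2,$$
and hence $x_{-1}x_1=x_0^2+m\le2m$. ∎

Write $t=\mu+\mu^{-1}$ with $\mu>1$. Then $x_n=\alpha\mu^n+\beta\mu^{-n}$ and $m=\alpha\beta(\mu-\mu^{-1})^2$. For any choice of origin and $n\ge0$,
$$x_n+x_{-n}=(\mu^n+\mu^{-n})x_0\ge(t/2)^n.\tag{1}$$

The next lemma uses the ear cutting of Conway and Coxeter.

**Lemma 2.3.** *Let $(\ell_j)_{j\in\mathbb Z}$ be positive numbers with $\ell_{j-1}+\ell_{j+1}=c_j\ell_j$, where the $c_j$ are integers of period $r$. Then $t=(\ell_{j-r}+\ell_{j+r})/\ell_j$ is independent of $j$, and $c_j\le t+2r-2$.*

*Proof.* The shift by $r$ acts with determinant $1$ on the two-dimensional solution space of the recurrence. Cayley–Hamilton gives the first claim.

We prove the second by induction on $r$, the case $r=1$ being clear. If all $c_j\ge2$, then $(\ell_j)$ is convex, so $c_j\le t$.

Otherwise $c_i=1$ for some $i$. Delete all terms with index congruent to $i$ modulo $r$. Each deleted term is the sum of its neighbours. So the remaining sequence satisfies a recurrence of period $r-1$ with the same $t$, in which each coefficient has dropped by its number of deleted neighbours. That number is at most $2$, and induction applies. ∎

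## 3. The types $\tilde E_n$ and $E_n^{(1,1)}$

### 3.1. Standard facts

Let $\mathbb X$ be the complex weighted projective line with weights $(p_1,p_2,p_3)$. The *domestic* weights $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ correspond to $\tilde E_6,\tilde E_7,\tilde E_8$. The *tubular* weights $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ correspond to $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$.

The Picard group is generated by $\vec x_1,\vec x_2,\vec x_3$ with $p_i\vec x_i=\vec c$. Put $p=\mathrm{lcm}(p_i)$, $\deg\vec x_i=p/p_i$ and $\vec\omega=\vec c-\sum\vec x_i$. For sheaves, or classes in $K_0(\mathbb X)$, write
$$v(M)=(\mathrm{rk}\,M,\deg M),\qquad \Delta(E,M)=\det(v(E),v(M)).$$
An *exceptional* sheaf is an indecomposable sheaf without self-extensions. We use three facts from [GL, LM, Me].

**(F1)** The category $\mathrm{coh}\,\mathbb X$ is hereditary, and $\mathrm{Ext}^1(E,M)\cong D\mathrm{Hom}(M,\tau E)$ with $\tau E=E(\vec\omega)$. Here $\deg\vec\omega\le0$, with equality exactly in the tubular case. Indecomposables are semistable for the slope $\deg/\mathrm{rk}$. Those of slope $\infty$, and in the tubular case those of any fixed slope, form pairwise orthogonal standard tubes.

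**(F2)** The Euler form on $K_0(\mathbb X)$ is non-degenerate, and its quadratic form is positive semidefinite. For $r$ in the radical $R$ of the quadratic form, Riemann–Roch gives $p\langle r,a\rangle=-p\langle a,r\rangle=\Delta(r,a)$. In the domestic case every class in $R$ has $\mathrm{rk}=0$. An exceptional sheaf $E$ satisfies $\langle E,E\rangle=1$ and is determined by its class.

**(F3)** In the tubular case, every element of $SL_2(\mathbb Z)$ is induced on $v$ by an autoequivalence of $D^b(\mathrm{coh}\,\mathbb X)$.

Let $\mathcal C$ be the cluster category of $\mathbb X$, with suspension $\Sigma$. Put $e(E,M)=\dim\mathrm{Hom}_{\mathcal C}(E,\Sigma M)$.

**(F4)** [BKL] The category $\mathcal C$ is Hom-finite and 2-Calabi–Yau. It has the same indecomposables as $\mathrm{coh}\,\mathbb X$, with $\Sigma=\tau$ and
$$e(E,M)=\dim\mathrm{Ext}^1(E,M)+\dim\mathrm{Ext}^1(M,E).$$
Its cluster-tilting objects are the tilting sheaves, for example $\bigoplus_{0\le\vec x\le\vec c}L(\vec x)$ for a line bundle $L$. They form a cluster structure of the stated type with connected exchange graph. Autoequivalences of $D^b(\mathrm{coh}\,\mathbb X)$ descend to $\mathcal C$, and so induce elements of $\Gamma$.

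For a cluster-tilting object $T=\bigoplus T_j$, write the exchange triangles as $T_j^*\to B_j\to T_j\to$ and $T_j\to B_j'\to T_j^*\to$. Every object $M$ has a minimal triangle $T^1\to T^0\to M\to$ with $T^0,T^1\in\mathrm{add}\,T$. Its *index* is $\mathrm{ind}_TM=[T^0]-[T^1]$.

**(F5)** [Pa] The cluster character $M\mapsto X_M$ is multiplicative on direct sums and sends the exceptional sheaves onto the cluster variables. If $e(L,M)=1$, then $X_LX_M=X_B+X_{B'}$, where $B,B'$ are the middle terms of the two non-split triangles. For exceptional $M$ and every $T$,
$$X_M=\prod_jX_{T_j}^{(\mathrm{ind}_TM)_j}\ \sum_{\mathbf d}\chi\big(\mathrm{Gr}_{\mathbf d}\,\mathrm{Hom}_{\mathcal C}(T,\Sigma M)\big)\prod_jY_j^{d_j},\qquad Y_j=\frac{X_{B_j}}{X_{B_j'}}.\tag{2}$$
Here $\mathrm{Gr}_{\mathbf d}$ is the variety of submodules of dimension vector $\mathbf d$. We write $f(M)$ for $f(X_M)$.

**(F6)** [DK] If $M$ is rigid, then $T^0$ and $T^1$ have no common summand. Under mutation of $T$ at $T_i$, the vector $g=\mathrm{ind}_TM$ changes by
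$$g_i'=-g_i,\qquad g_j'=g_j+[B_i:T_j]\max(g_i,0)+[B_i':T_j]\min(g_i,0)\quad(j\neq i).\tag{3}$$
By [FZ], the $Y_j$ change by $Y_i'=Y_i^{-1}$ and $Y_j'=Y_j(1+Y_i)^{[B_i:T_j]}(1+Y_i^{-1})^{-[B_i':T_j]}$.

**(F7)** [PY, Corollary 1.2] In these six types the $g$-vector fan is dense. That is, the cones $\sum_i\mathbb R_{\ge0}\,\mathrm{ind}_TE_i$, for cluster-tilting objects $\bigoplus E_i$, have dense union.

### 3.2. Two estimates

**Lemma 3.1.** *There is a constant $C$ such that all exceptional $E,M$ satisfy*
$$\big|\,p\,e(E,M)-|\Delta(E,M)|\,\big|\le C.$$
*Only finitely many exceptional sheaves have a given $v$. In the domestic case their ranks are bounded.*

*Proof.* The quadratic form is positive definite on $K_0/R$, so the exceptional classes lie in finitely many cosets of $R$. By (F2), $v$ is injective on $R$. The last two claims follow.

The bilinear form $p\langle-,-\rangle-\Delta$ vanishes when either argument lies in $R$. It is therefore bounded on exceptional pairs.

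Suppose $\mathrm{Hom}(E,M)$ and $\mathrm{Ext}^1(E,M)$ are both non-zero. By (F1),
$$\mathrm{slope}\,E\le\mathrm{slope}\,M\le\mathrm{slope}\,\tau E\le\mathrm{slope}\,E.$$
In the domestic case this forces slope $\infty$. In both cases $E$ and $M$ lie in one tube. Their lengths in the tube are smaller than its rank, so $\dim\mathrm{Hom}(E,M)=1$.

Thus the smaller of the dimensions of $\mathrm{Hom}(E,M)$ and $\mathrm{Ext}^1(E,M)$ is always at most $1$. Consequently
$$\dim\mathrm{Ext}^1(E,M)=\max\big(0,-\Delta(E,M)/p\big)+O(1).$$
Add the same formula with $E$ and $M$ exchanged. ∎

**Lemma 3.2.** *For a frieze $f$, the numbers $x_n=f(\mathcal O(n\vec c))$ satisfy the hypothesis of Lemma 2.2. If $t$ is their trace, then $h(f)\le(t+10)^{10}$.*

*Proof.* We apply the multiplication formula in (F5) to three pairs with $e=1$. Each time, one triangle comes from a short exact sequence $0\to L\to B\to M\to0$, and the other from a non-zero map of sheaves $L\to\tau M$.

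First take $0\to\mathcal O((n-1)\vec c)\to\mathcal O(n\vec c)^2\to\mathcal O((n+1)\vec c)\to0$. Since $2\vec c+\vec\omega=\sum(p_i-1)\vec x_i$, the map $L\to\tau M$ is unique up to a scalar. Its cokernel is a sum of three uniserial sheaves. We get
$$x_{n-1}x_{n+1}=x_n^2+m,\qquad m=f(U_1)f(U_2)f(U_3).$$
Here $U_i$ is an exceptional sheaf of length $p_i-1$ at the $i$-th weighted point. It does not depend on $n$, because twisting by $\vec c$ fixes torsion sheaves.

Next fix $i$ and take $0\to\mathcal O(j\vec x_i)\to\mathcal O((j+1)\vec x_i)\to S_j\to0$. The $S_j$ are the simple sheaves at the $i$-th point. They have period $p_i$, and $\tau S_j=S_{j-1}$. With $\ell_j=f(\mathcal O(j\vec x_i))$ we get
$$\ell_{j-1}+\ell_{j+1}=f(S_j)\,\ell_j .$$
As $\ell_{np_i}=x_n$ and $p_i\le6$, Lemma 2.3 gives $f(S_j)\le t+10$. In particular $\ell_{j+1}\le(t+10)\ell_j$.

Finally, let $U$ be uniserial of length $l$ at the $i$-th point, with $2\le l<p_i$ and socle $S$. From $0\to S\to U\to U/S\to0$ we get $f(S)f(U/S)=f(U)+f(U')$, with $U'$ uniserial of length $l-2$. By induction $f(U)\le(t+10)^l$.

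Since $\sum(p_i-1)\le8$, we have $m\le(t+10)^8$. By Lemma 2.2, some $x_n\le(t+10)^4$. The sheaves $\mathcal O(n\vec c+j\vec x_i)$ with $0\le j\le p_i$ then give a cluster on which $f\le(t+10)^{10}$. ∎

### 3.3. Bounded height

**Proposition 3.3.** *In these six types, $h$ is bounded.*

*Proof.* Suppose $f_k$ are friezes with $h_k=h(f_k)\to\infty$.

**Step 1: a logarithmic limit.** After passing to a subsequence and applying elements of $\Gamma$, we may assume that all $h_k$ are attained at the same cluster-tilting object $T^\circ$. Pass to a further subsequence so that
$$\nu(M)=\lim_k\frac{\log f_k(M)}{\log h_k}$$
exists for the summands of $T^\circ$. The exchange relations show that the limit exists for all rigid $M$, and that
$$\nu(T_j)+\nu(T_j^*)=\max\big(\nu(B_j),\nu(B_j')\big).\tag{4}$$
We have $\nu\ge0$, and $\nu=1$ on some summand of $T^\circ$.

For each $T$ define a vector $\theta^T$ by $\theta^T_j=\nu(B_j)-\nu(B_j')$. This is the logarithmic limit of $Y_j$, so by (F6) it changes under mutation by rule (3).

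By (F7) there are cluster-tilting objects $E^s=\bigoplus_iE^s_i$ and rational numbers $m_i^s\ge0$ such that, for $T=T^\circ$,
$$\sum_im_i^s\,\mathrm{ind}_TE_i^s\longrightarrow\theta^T\qquad(s\to\infty).$$
The left side is a positive multiple of the index of a rigid object, and (3) is continuous and positively homogeneous. So the same convergence holds for every $T$.

**Step 2: counting submodules.** Let $M$ be exceptional. Choose $T$ with $\Sigma T_1=M$, so that $\mathrm{ind}_TM=-[T_1]$. Put $H=\mathrm{Hom}_{\mathcal C}(T,-)$. Since $f_k(T_1)\ge1$, formula (2) gives
$$\nu(M)\le\max_{U\subseteq H\Sigma M}\ \theta^T\cdot\underline{\dim}\,U,$$
where $U$ runs over submodules.

For any object $E$, the triangle defining its index gives a projective presentation $HT^1\to HT^0\to HE\to0$. The functor $H$ is full. Hence, for $U\subseteq H\Sigma M$,
$$\begin{aligned}\mathrm{ind}_TE\cdot\underline{\dim}\,U&=\dim\mathrm{Hom}(HT^0,U)-\dim\mathrm{Hom}(HT^1,U)\\&\le\dim\mathrm{Hom}(HE,U)\le\dim\mathrm{Hom}(HE,H\Sigma M)\le e(E,M).\end{aligned}\tag{5}$$
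Combining these inequalities with Step 1, we obtain
$$\nu(M)\le\liminf_s\sum_im_i^s\,e(E_i^s,M)\qquad\text{for all exceptional }M.\tag{6}$$

**Step 3: the numbers $m_i^s$ and the vectors $m_i^sv(E_i^s)$ are bounded.** Take indices with respect to $T^\circ$. By (F6), the indices of the summands of $E^s$ never have opposite signs in any coordinate. So
$$\sum_im_i^s\|\mathrm{ind}\,E_i^s\|_1=\Big\|\sum_im_i^s\,\mathrm{ind}\,E_i^s\Big\|_1$$
is bounded. Each index is a non-zero integer vector, so the $m_i^s$ are bounded.

For exceptional $E$, the projective presentation gives
$$e(\Sigma T_j^\circ,E)=\dim\mathrm{Hom}_{\mathcal C}(T_j^\circ,E)=O(\|\mathrm{ind}\,E\|_1).$$
By Lemma 3.1 the same bound holds for $|\Delta(\Sigma T^\circ_j,E)|$. The vectors $v(\Sigma T_j^\circ)$ span $\mathbb R^2$, because $\Sigma T^\circ$ is a tilting sheaf. Hence $\|v(E)\|=O(\|\mathrm{ind}\,E\|_1)$, which proves the claim.

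**Step 4: a limiting direction.** Suppose the vectors $v(E_i^s)$ were bounded. By Lemma 3.1, $E^s$ would equal a fixed $E$ along a subsequence. Then (6) would give $\nu=0$ on all summands of $E$, and (4) would give $\nu\equiv0$. This contradicts Step 1.

So we may assume that $\|v(E_1^s)\|\to\infty$ and that $v(E_1^s)/\|v(E_1^s)\|$ tends to a unit vector $\xi$. In the domestic case ranks are bounded, so $\xi=(0,\pm1)$.

Since $e(E_1^s,E_i^s)=0$, Lemma 3.1 gives $|\Delta(E_1^s,E_i^s)|\le C$. Therefore every limit point of $m_i^sv(E_i^s)$ is a multiple of $\xi$. By (6), Step 3 and Lemma 3.1, there is a constant $C'$ with
$$\nu(M)\le C'\big(|\det(\xi,v(M))|+1\big)\qquad\text{for all exceptional }M.\tag{7}$$

**Step 5: contradiction.** Choose a primitive $w\in\mathbb Z^2$ with
$$C'p\,|\det(\xi,w)|<1/10 .$$
In the domestic case take $w=(0,1)$ and $\varphi=\mathrm{id}$. In the tubular case $w$ exists by Dirichlet's approximation theorem, and (F3) gives an autoequivalence $\varphi$ sending $(0,1)$ to $w$.

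The objects $M_n=\varphi\,\mathcal O(n\vec c)$ of $\mathcal C$ satisfy $v(M_n)=\pm(u+npw)$ for a fixed vector $u$. Apply Lemma 3.2 to the frieze $M\mapsto f_k(\varphi M)$, which also has height $h_k$. The trace $t_k$ of the sequence $(f_k(M_n))_n$ then satisfies $t_k+10\ge h_k^{1/10}$. By (1) and (7), for every $n\ge1$,
$$\frac n{10}\le\max\big(\nu(M_n),\nu(M_{-n})\big)\le C'\big(np\,|\det(\xi,w)|+|\det(\xi,u)|+1\big).$$
This fails for large $n$. ∎

## 4. The types $X_6$ and $X_7$

### 4.1. Mutations

The quiver $X_7$ of [DO] has a centre $z$ and three *petals* $(a_i,b_i)$, with arrows $z\to a_i\rightrightarrows b_i\to z$. Call a seed with this quiver a *flower*. The quiver $X_6$ is obtained by deleting one petal vertex.

Mutation inside a petal gives another flower. The petal runs through the consecutive pairs of a sequence with $x_{n-1}x_{n+1}=x_n^2+z$. Its trace is $t_i=(a_i^2+b_i^2+z)/(a_ib_i)$.

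Mutation at $z$ gives $w=(a_1a_2a_3+b_1b_2b_3)/z$ and the quiver $X_7'$ with arrows
$$a_i\to w\to b_i,\qquad a_i\to b_i,\qquad b_i\to a_j\quad(i\ne j).$$
Mutating next at $a_1$ gives $a_1'=(b_1w+b_2b_3)/a_1$. The quiver is again $X_7'$, now with centre $b_1$ and pairs
$$(w,a_1'),\qquad(b_2,a_3),\qquad(b_3,a_2).\tag{8}$$
Mutating then at $b_1$ gives a flower with petals (8) and centre $z'=(wb_2b_3+a_1'a_2a_3)/b_1$. Substitution yields
$$zz'=A^2+B^2+t_1AB,\qquad A=a_2a_3,\quad B=b_2b_3.\tag{9}$$

Up to permuting indices and reversing arrows, these are all possible mutations. So the algebra is graded, with centres of flowers in degree $2$ and all other cluster variables in degree $1$.

### 4.2. Descent

Fix a petal variable $q$ of a flower, and let $\mathcal S$ be the set of seeds reached from that flower without mutating $q$. Suppose all variables of these seeds are given positive integer values satisfying the exchange relations. This covers friezes of type $X_7$, and also friezes of type $X_6$, by taking $q=1$. We use the same letters for variables and their values.

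In a flower of $\mathcal S$, number the petals so that $q$ lies in the third. Let $(p_n)$ be the sequence of the second petal. Put $q_0=q$, and let $q_{-1},q_1$ be its neighbours in the sequence of the third petal. Thus
$$q_{-1}q_1=z+q_0^2,\qquad q_{-1}+q_1=t_3q_0.$$
Put $K=t_1^2+t_2^2+t_3^2+t_1t_2t_3-4$.

**Lemma 4.1.** *The following number is a positive integer:*
$$D=\frac{(q_1-q_{-1})^2+(t_1^2+t_2^2+t_1t_2t_3)q_0^2}{z}=\frac{Kq_0^2}{z}-4 .$$

*Proof.* The two expressions agree because $(q_1-q_{-1})^2=(t_3^2-4)q_0^2-4z$. The first is positive.

Apply the move (8) with $(a_2,b_2)=(p_n,p_{n+1})$ and $(a_3,b_3)=(q_{-1},q_0)$. The new petal $(p_{n+1},q_{-1})$ does not contain $q$, so its trace $s_n$ is an integer by Lemma 2.2. By (9),
$$s_n=\frac{p_{n+1}^2+q_{-1}^2+z'}{p_{n+1}q_{-1}}=\frac{q_1p_{n+1}+t_1q_0p_n+q_{-1}p_{n-1}}{z}.$$
Write $p_n=\alpha\mu^n+\beta\mu^{-n}$, where $t_2=\mu+\mu^{-1}$ and $z=\alpha\beta(\mu-\mu^{-1})^2$. Then
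$$zs_n=\alpha\rho_+\mu^n+\beta\rho_-\mu^{-n},\qquad \rho_\pm=q_1\mu^{\pm1}+t_1q_0+q_{-1}\mu^{\mp1}.$$
It follows that $s_{-1}s_1-s_0^2=\rho_+\rho_-/z$. Expanding,
$$\rho_+\rho_-=(q_1-q_{-1})^2+t_2^2(z+q_0^2)+t_1t_2t_3q_0^2+t_1^2q_0^2=z(D+t_2^2).$$
So $D=s_{-1}s_1-s_0^2-t_2^2\in\mathbb Z$. ∎

**Lemma 4.2.** *There is an absolute constant $\varepsilon>0$ such that $q^2\ge\varepsilon z$ whenever $z$ is minimal among the centres of flowers in $\mathcal S$.*

*Proof.* Otherwise there is a sequence of such minimal examples with $q_0^2/z\to0$. Exchange the first two petals if necessary so that $t_1\le t_2$. Divide all petal values by $\sqrt z$. This does not change the $t_i$ or $D$, and lets us compute with $z=1$ and $q_0\to0$.

By minimality and (9),
$$A^2+B^2+t_1AB\ge1\tag{10}$$
for $(A,B)=(p_nq_{-1},p_{n+1}q_0)$ and for $(A,B)=(p_nq_0,p_{n+1}q_1)$, for all $n$. These conditions are preserved by reversing both sequences, so we may assume $q_{-1}\le q_1$. Then $q_{-1}^2\le1+q_0^2$.

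Index $(p_n)$ so that $p_0$ is a smallest term. Lemma 2.2 gives $p_0^2\le1/(t_2-2)\le1$. After passing to a subsequence there are two cases.

*Case 1: $t_2$ is bounded.* Then $t_1$ and $p_1\le t_2p_0$ are bounded. Use (10) with $A=p_0q_{-1}\le q_{-1}$ and $B=p_1q_0\to0$. It forces $q_{-1}\to1$. Hence $q_1\to1$ and $t_3q_0\to2$. The first formula in Lemma 4.1 now gives $D\to0$, contradicting $D\ge1$.

*Case 2: $t_2\to\infty$.* Then $p_0\to0$. Along a subsequence, either $p_1$ is bounded or $p_{-1}=(1+p_0^2)/p_1\to0$. So for $n=0$ or for $n=-1$, we have $p_n\to0$ with $p_{n+1}$ bounded. Then $A=p_nq_{-1}$ and $B=p_{n+1}q_0$ tend to $0$, and so does
$$t_1AB\le t_2p_np_{n+1}\,q_{-1}q_0=(p_n^2+p_{n+1}^2+1)\,q_{-1}q_0 .$$
This contradicts (10). ∎

**Proposition 4.3.** *Theorem A holds in types $X_6$ and $X_7$.*

*Proof.* In type $X_6$ we have $q=1$, so some flower in $\mathcal S$ has $z\le1/\varepsilon$. Then $q_{\pm1}\le z+1$. By Lemma 2.2, mutations in the other two petals make their values at most $\sqrt{2z}$. So $h$ is bounded.

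In type $X_7$, choose a flower with $z$ minimal among all flowers. By Lemma 4.2, every term $x$ of each of the three petal sequences has $x^2\ge\varepsilon z$. Lemma 2.2 gives $t_i\le2+1/\varepsilon$, so $K$ takes finitely many values.

Mutate within the petals so that all six petal values satisfy $x^2\le2z$. By Lemma 4.1, each $Kx^2/z$ is a positive integer, and it is at most $2K$. Hence the six ratios $x^2/z$ take finitely many values. Up to $\Gamma$, all friezes therefore lie on finitely many rays $\{k\cdot f:k>0\}$, where $f$ is a frieze and $(k\cdot f)(x)=k^{\deg x}f(x)$.

If $k\cdot f$ is a frieze, then $k$ is rational, because there are variables of degree $1$. Integrality amounts to a lower bound on the valuation of $k$ at each prime, and almost all these bounds are $0$. So the admissible $k$ are the positive integer multiples of one number. Finally $h(k\cdot f)\ge k$ for integers $k\ge1$, so there are infinitely many orbits. ∎

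## 5. Closed surfaces: proof of Theorem B

We use the following description from [Pe, FoT]. The cluster variables are the tagged arcs, or the plain arcs if there is only one puncture. Positive real points of the cluster algebra are complete finite-area hyperbolic structures with a horocycle at each puncture. A cluster variable evaluates to the $\lambda$-length of its arc. At a notched end one uses the *conjugate* horocycle, whose length is the reciprocal of the original length. A loop enclosing a once-punctured monogon has $\lambda$-length equal to a product of two cluster variables.

Horocycles in the upper half-plane correspond equivariantly to non-zero vectors of $\mathbb R^2$ up to sign, with $(k,0)$ corresponding to the line of height $k^2$. Then $\lambda$-lengths are absolute values of determinants.

Suppose a cusp has vector $u=(k,0)$ and its stabilizer is generated by $\pi=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b>0$. The conjugate horocycle has vector $\bar u=(b/k,0)$. Since $\pi x=x+\det(u,x)\bar u$, we have
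$$\det(u,g\bar u)=\mathrm{tr}(g\pi)-\mathrm{tr}(g)\qquad(g\in SL_2(\mathbb R)).\tag{11}$$

Let $f$ be a frieze, and let $G\subset SL_2(\mathbb R)$ be the preimage of the holonomy group. Every simple plain arc has integral $\lambda$-length.

**Step 1: traces are rational.** Lift a triangulation, and conjugate so that the two vectors of one edge are rational. The third vector of an adjacent triangle has integral determinants with these two, so it is rational. Inductively all the vectors are rational. As $G$ permutes them, $G\subset SL_2(\mathbb Q)$.

**Step 2: simple closed curves have integral trace.** Contractible and peripheral curves have trace $\pm2$. Let $c$ be any other simple closed curve, with eigenvalues $\mu^{\pm1}$, $\mu>1$. Choose a simple arc $\alpha$ crossing $c$ essentially, in minimal position.

Let a lift of $\alpha$ join the vectors $u$ and $u'$. Let $g_1,\dots,g_r$ be suitably oriented generators of the stabilizers of the lifts of $c$ that it crosses. The $n$-th Dehn twist of $\alpha$ along $c$ has $\lambda$-length $|a_n|$, where
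$$a_n=\det(u,g_1^n\cdots g_r^nu')=\sum_{|j|\le r}C_j\mu^{jn}$$
for constants $C_j$. All $a_n$, $n\in\mathbb Z$, are integers. They are unbounded, because the twisted arcs are distinct and only finitely many arcs have $\lambda$-length below a given bound. So $C_j\ne0$ for some $j\ne0$.

A sequence of this exponential form is determined by $2r+1$ consecutive terms. The shifts of $(a_n)$ therefore generate a free abelian group of finite rank, on which the shift is an automorphism. Hence $\mu^j$ is a root of a monic integer polynomial with constant term $\pm1$. So $\mu$ is an algebraic unit, and the rational number $\mu+\mu^{-1}$ is an integer.

**Step 3: all traces and determinants are integral.** The identity $g+g^{-1}=\mathrm{tr}(g)I$ gives the skein relations
$$\mathrm{tr}(gg')+\mathrm{tr}(g^{-1}g')=\mathrm{tr}(g)\,\mathrm{tr}(g'),$$
$$\det(u,gu')+\det(u,g^{-1}u')=\mathrm{tr}(g)\det(u,u').$$
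At a self-crossing of a closed curve or an arc, they express its value through curves with fewer self-crossings. By induction, all traces in $G$ are integers, and so are all determinants of two vectors of the given horocycles.

With one puncture, let $V$ be the set of these vectors. With at least two punctures, let $V$ also contain the vectors of the conjugate horocycles. We claim that $\det$ is integral on $V\times V$ in this case too.

Changing all tags at some of the punctures permutes the tagged arcs. So conjugating the horocycles there gives another frieze with the same $G$. Applying the preceding argument to these friezes covers all pairs in $V$, except a plain and a conjugate vector over the same puncture. That case follows from (11).

**Step 4: the Farey tessellation.** The $\mathbb Z$-span $L$ of $V$ spans $\mathbb R^2$, and $\det$ is integral on it. So $L$ is a $G$-invariant lattice whose covolume is a positive integer $d$. After conjugating in $SL_2(\mathbb R)$, we have $L=\sqrt d\,\mathbb Z^2$ and $G\subset SL_2(\mathbb Z)$.

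The group $G/\{\pm1\}$ is torsion-free and of finite covolume. So the Farey tessellation descends to an ideal triangulation $T$. The primitive vectors of $\mathbb Z^2$ give the $\lambda$-lengths $\lambda_T$, and the cusp width at $P$ is $\mathrm{val}_T(P)$.

The given horocycle at $P$ corresponds to $\sqrt d\,m_P^+$ times a primitive vector, for a positive integer $m_P^+$. With one puncture this already shows that $f$ is a positive integer multiple of $\lambda_T$.

With at least two punctures, the conjugate horocycle likewise gives a positive integer $m_P^-$. The formula for $\bar u$ says that
$$(\sqrt d\,m_P^+)(\sqrt d\,m_P^-)=\mathrm{val}_T(P).$$
Taking determinants gives the formula in Theorem B.

**Converse.** Given the data in Theorem B, glue Farey triangles according to $T$. Scale the primitive vectors over $P$ by $\sqrt d\,m_P^+$, or by $\sqrt d$ if there is one puncture. The resulting positive point has the stated values, and these are integers. ∎

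## 6. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** By Lemma 2.1 we may assume that $Q$ is mutation-finite. By the classification in [FeST], $Q$ comes from a marked surface or is mutation equivalent to one of $E_n$, $\tilde E_n$, $E_n^{(1,1)}$ ($n=6,7,8$), $X_6$, $X_7$.

- In types $E_6,E_7,E_8$ there are finitely many friezes [GM].
- For surfaces with non-empty boundary there are finitely many friezes up to the mapping class group [FeT], which acts through $\Gamma$.
- The types $\tilde E_n$ and $E_n^{(1,1)}$ follow from Proposition 3.3 and Lemma 2.1.
- The types $X_6$ and $X_7$ are Proposition 4.3.
- For a closed surface with at least two punctures, Theorem B gives $f\le\max_P\mathrm{val}_T(P)^2$ on the tagged triangulation associated with $T$. So $h$ is bounded.
- For a once-punctured closed surface, give every arc degree $1$. By Theorem B the friezes are the positive integer multiples of unitary friezes. The unitary friezes form finitely many orbits, while $h(d\lambda_T)=d$ is unbounded. ∎

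**Proof of Corollary C.** Frieze patterns correspond bijectively to friezes of the acyclic cluster algebra of the Cartan matrix [SHL], and translation acts as an element of $\Gamma$. Finite type is [GM].

For a symmetric affine matrix, Theorem A gives finitely many $\Gamma$-orbits. By [ASS], $\Gamma$ is the automorphism group of the translation quiver $\mathbb ZQ$, in which translation generates a subgroup of finite index. So there are finitely many patterns up to translation.

Every other affine matrix is a folding of a symmetric affine matrix [Lu, §14.1]. This means there is a surjection $\sigma$ of vertex sets such that each vertex over $i$ has $-c_{ki}$ neighbours over $k\neq i$ and none over $i$. Order the unfolded vertices compatibly with $\sigma$. Then $F\mapsto F(\sigma(\cdot),\cdot)$ embeds the frieze patterns in those of the symmetric matrix and commutes with translation.

In the remaining cases the acyclic exchange matrix is mutation-infinite [Se]. The proof of Lemma 2.1 applies to skew-symmetrizable matrices and gives infinitely many $\Gamma$-orbits, hence infinitely many translation classes. ∎
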